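\documentclass[11pt]{amsart}
\usepackage{enumerate,url,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{openquestion}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\EE}{\mathsf{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Div}{div}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Smoothing Sobolev homeomorphisms one disk at a time}
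\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iwaniec, Kovalev and Onninen that planar $\W^{1,p}$-homeomorphisms, $1<p<\infty$, are strong limits of diffeomorphisms with the same boundary values and no greater energy. The proof repeats a single operation, which smooths the mapping over one disk without raising its energy or creating a singular point.
\end{abstract}

\maketitle

\section{Introduction}

Convolution shows that smooth functions are dense in $\W^{1,p}$, $1\le p<\infty$. An average of injective mappings need not be injective, however, so convolution is of little help when the approximants must be homeomorphisms. Such a requirement is natural in nonlinear elasticity, and it is the subject of a problem that J.~M.~Ball~\cite{Ba} credits to L.~C.~Evans.

\begin{question}
Is every $\W^{1,p}$-homeomorphism a $\W^{1,p}$-limit of piecewise affine, or of smooth, homeomorphisms?
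\end{question}

After the partial results in \cite{Mo,BM}, Iwaniec, Kovalev and Onninen settled the planar problem for $p=2$ in~\cite{IKO1} and for $1<p<\infty$ in~\cite{IKO}. Hencl and Pratelli~\cite{HP} treated $p=1$ by a long piecewise affine construction, which Campbell~\cite{Ca} carried over to Orlicz--Sobolev spaces. A solution in dimension three has been announced in~\cite{OA}. Our purpose is to simplify the proof of the main theorem of~\cite{IKO}, keeping all of its conclusions.

Throughout, $1<p<\infty$, the sets $\X,\Y\subset\R^2\simeq\C$ are open, and diffeomorphisms are of class $\CC^\infty$. As in~\cite{IKO}, the energy of $h=u+iv$ on a set $A$ is computed one coordinate at a time:
\begin{equation}\label{energy}
\EE_A[h]=\norm{\nabla h}_{\LL^p(A)}^p=\int_A\big(\abs{\nabla u}^p+\abs{\nabla v}^p\big).
\end{equation}
Let $\HH$ be the class of homeomorphisms of $\X$ onto $\Y$ that lie in $\W^{1,p}_{\loc}(\X,\R^2)$. Their orientation will play no role.

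\begin{theorem}[\cite{IKO}]\label{main}
For each $h\in\HH$ one can find diffeomorphisms $h_1,h_2,\dots$ of $\X$ onto $\Y$ with the following properties.
\begin{enumerate}[(i)]
\item Every difference $h_\ell-h$ belongs to $\W^{1,p}_\circ(\X,\R^2)$.
\item $\sup_\X\abs{h_\ell-h}\to0$.
\item $\norm{\nabla h_\ell-\nabla h}_{\LL^p(\X)}\to0$.
\item $\EE_\X[h_\ell]\le\EE_\X[h]$ for every $\ell$.
\item If $h$ is already a diffeomorphism off a compact subset of $\X$, then all the $h_\ell$ agree with $h$ off one compact subset of $\X$.
\end{enumerate}
\end{theorem}

Properties (i) and (iv) force a homeomorphism of finite energy with $p$-harmonic coordinates to be a diffeomorphism, since it is the only minimizer with its boundary values. Any proof of the full theorem must therefore contain some regularity theory for the $p$-Laplacian. We quote four standard facts about \emph{scalar} $p$-harmonic functions, listed in \S\ref{secdir}. No approximation, smoothing or univalence theorem for mappings is assumed.

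Here is the plan. The \emph{singular set} $S(f)$ of $f\in\HH$ consists of the points of $\X$ near which $f$ is not a diffeomorphism; it is relatively closed. Take a disk $D\Subset\Y$ and replace $f$ in $\Omega=f^{-1}(D)$ by its $p$-harmonic extension. This removes the singular points in $\Omega$ but leaves a seam along $\partial\Omega$. Wherever $f$ was nonsingular, we erase the seam by taking a convex combination of the new mapping and the old one. The cost is paid out of the energy just saved. We obtain a mapping $g$ with
\[
S(g)\subset S(f)\setminus\Omega\qquad\text{and}\qquad \EE_\Omega[g]\le\EE_\Omega[f].
\]
Thus no step undoes an earlier one, and it remains to run through a cover by small disks. In~\cite{IKO} the replacements do create singularities. These are removed in a five-stage construction involving Whitney squares, lenses about their edges, disks about their vertices, and two smoothing lemmas of Munkres type~\cite{Mu} proved in~\cite{IKO1}. None of that is needed here.

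The $p$-harmonic replacement, and the use of uniform convexity to gain strong convergence, are taken from~\cite{IKO}. The univalence of the replacement is a theorem of Alessandrini and Sigalotti~\cite{AS}. We include a direct proof of the case we need, based on Kneser's level set argument~\cite{Kn} and on the idea from~\cite{AS} that linear combinations of the coordinates solve linear equations; for related uses of winding numbers see~\cite{AN}. Iwaniec and Onninen~\cite{IO1,IO2} applied successive replacements in overlapping cells to make monotone mappings injective, and then appealed to~\cite{IKO} for smoothness. Logarithmic cutoffs are a familiar means of preserving an open condition on derivatives, see~\cite{BH}. Our contribution is the relative form of the replacement, Proposition~\ref{onedisk}, and the reduction of the theorem to it.

\section{Preliminaries on $p$-harmonic mappings}

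\subsection{The Dirichlet problem}\label{secdir}
Let $\Omega$ be a bounded Jordan domain. A function is $p$-harmonic if it is a continuous weak solution of $\Div(\abs{\nabla U}^{p-2}\nabla U)=0$. Members of $\W^{1,p}_\circ(\Omega)$ are extended by zero. Their gradients then vanish almost everywhere off $\Omega$, even when $\partial\Omega$ has positive area.

\begin{enumerate}[(P1)]
\item \emph{Existence.} For $u\in\W^{1,p}(\Omega)\cap\CC(\overline\Omega)$, the integral $\int_\Omega\abs{\nabla U}^p$ has exactly one minimizer $U$ in $u+\W^{1,p}_\circ(\Omega)$. It is $p$-harmonic, continuous on $\overline\Omega$, and equal to $u$ on $\partial\Omega$; see \cite[Chapter 5 and Theorem 6.27]{HKM}. Wiener's criterion holds at every boundary point because an arc of diameter $r$ has $p$-capacity at least $c\,r^{2-p}$ relative to a disk of comparable size.

\item \emph{Comparison.} If $U_1,U_2$ are $p$-harmonic in a bounded open set, continuous on its closure, and $U_1\le U_2$ on its boundary, then $U_1\le U_2$ inside~\cite{HKM}.

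\item \emph{Interior regularity.} A nonconstant $p$-harmonic function $U$ in $\Omega$ is of class $\CC^1$, and $U_x-iU_y$ is quasiregular \cite{BI,Ma}. Hence the zeros of $U_x-iU_y$ are isolated, and its winding number about each of them is positive. Away from these zeros $U$ is real analytic~\cite{Le} and satisfies $L_UU=0$, where
\[
L_Uw=\Delta w+(p-2)\langle D^2w\,\nu,\nu\rangle,\qquad \nu=\nabla U/\abs{\nabla U}.
\]
This operator is uniformly elliptic, with eigenvalues $1$ and $p-1$.

\item \emph{Boundary regularity.} Suppose that near a point $x_\circ\in\partial\Omega$ both $\partial\Omega$ and the data $u$ in (P1) are smooth. Then $\nabla U$ is H\"older continuous up to the boundary near $x_\circ$; see~\cite{Li}, and~\cite{An} for a local treatment. If also $\nabla U(x_\circ)\ne0$, then $D^2U$ is bounded near $x_\circ$, by Schauder theory for $L_U$ \cite[Lemma~6.18]{GT}.
\end{enumerate}

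\subsection{The Rad\'o--Kneser--Choquet theorem for a disk}
For the rest of this section fix $f\in\HH$ and a disk $D=\{y\colon\abs{y-a}<r\}\Subset\Y$. Put
\[
\Omega=f^{-1}(D),\qquad \Gamma=\partial\Omega\setminus S(f),\qquad \rho=r^2-\abs{f-a}^2 .
\]
Then $\Omega=\{\rho>0\}$ is a Jordan domain, and near $\Gamma$ the function $\rho$ is smooth with nonzero gradient. Let $H=U+iV\colon\overline\Omega\to\C$ be obtained by applying (P1) to both coordinates of $f$. By (P4), $DH$ is continuous on $\Omega\cup\Gamma$. On $\overline\Omega\setminus S(f)$ we may thus consider the continuous matrix fields
\[
M_s=(1-s)\,DH+s\,Df,\qquad 0\le s\le1.
\]

\begin{proposition}\label{rkc}
$H$ is a diffeomorphism of $\Omega$ onto $D$. At each point of $\Gamma$ all the matrices $M_s$ are invertible.
\end{proposition}

\begin{proof}
Let $Z\subset\Omega$ be the set where $\nabla U$ or $\nabla V$ vanishes. By (P3) it has no accumulation point in $\Omega$, so $Z$ is countable and $\Omega\setminus Z$ is connected. For a unit vector $e=(\alpha,\beta)$ write $W=\langle e,H\rangle=\alpha U+\beta V$. Comparing $\alpha U$ with $\mathrm{const}-\beta V$ by (P2), we see that $W$ obeys the maximum and minimum principles on open subsets of $\Omega$. In particular, $H(\overline\Omega)\subset\overline D$.

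On $\Omega\setminus Z$ let $\nu,\mu$ be the directions of $\nabla U,\nabla V$, and let $\vartheta$ be the angle between them. Since $L_UU=L_VV=0$,
\[
L_UW=\beta\,(L_U-L_V)V=\beta\,(p-2)\,\langle D^2V(\nu-\mu),\nu+\mu\rangle .
\]
Now $\abs{\nu-\mu}\,\abs{\nu+\mu}=2\abs{\sin\vartheta}$, and the component of $\nabla W$ orthogonal to $\nu$ has length $\abs{\beta}\,\abs{\nabla V}\,\abs{\sin\vartheta}$. Therefore
\begin{equation}\label{key}
\abs{L_UW}\le 2\,\abs{p-2}\,\frac{\abs{D^2V}}{\abs{\nabla V}}\,\abs{\nabla W}\qquad\text{in }\Omega\setminus Z .
\end{equation}

\smallskip
(a) \emph{$DH$ is invertible in $\Omega\setminus Z$.} Otherwise $\nabla W(x_\circ)=0$ for some $e$ and some $x_\circ\in\Omega\setminus Z$. Let $c=W(x_\circ)$. The function $W$ is analytic in $\Omega\setminus Z$, and it is nonconstant there because its boundary values are. So the Taylor series of $W-c$ at $x_\circ$ begins with a nonzero homogeneous polynomial $P$ of degree $m\ge2$. The terms of degree $m-2$ in~\eqref{key} show that $P$ is annihilated by $L_U$ with coefficients frozen at $x_\circ$. After a linear change of variables $P$ is harmonic. Consequently, there are four short segments issuing from $x_\circ$ on which, in cyclic order, $W-c$ has the signs $+,-,+,-$.

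Each component of $\{x\in\overline\Omega\colon W(x)>c\}$ meets $\partial\Omega$, by the maximum principle. The part of this set on $\partial\Omega$ is connected, since $f$ maps it onto the intersection of a circle with a half-plane. The set is therefore connected and, being relatively open in a closed topological disk, arcwise connected. The same is true of $\{W<c\}$. Joining the two positive segments within $\{W>c\}$, we obtain a Jordan curve in $\{W>c\}\cup\{x_\circ\}$ that follows these segments near $x_\circ$. It separates the two negative segments, contrary to the connectedness of $\{W<c\}$.

\smallskip
(b) \emph{$H$ is injective in $\Omega\setminus Z$.} By (a), $\det DH$ has a constant sign $\sigma$ on this set, and $H$ maps it openly into $D$. Since $H=f$ on $\partial\Omega$, the degree of $H$ over $D$ is $\pm1$. Hence each point of $D\setminus H(Z)$ has exactly one preimage. If two points of $\Omega\setminus Z$ had the same image, a nonempty open set of values would be taken twice. This is impossible, as $H(Z)$ is countable.

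\smallskip
(c) \emph{$Z$ is empty.} Suppose, say, that $\nabla U(x_\circ)=0$, and let $\gamma$ be a small positively oriented circle about $x_\circ$. By (a) and (b), $H\circ\gamma$ is a regular simple closed curve. By the theorem of turning tangents, its velocity
\[
\langle\nabla U,\gamma'\rangle+i\,\langle\nabla V,\gamma'\rangle
\]
has winding number $\pm1$. Deform $\nabla V$ linearly into $\sigma i\nabla U$. It remains independent of $\nabla U$, so the displayed expression never vanishes. At the end that expression is $(U_x-iU_y)\gamma'$ or its conjugate. But $(U_x-iU_y)\gamma'$ has winding number at least $2$ by (P3), a contradiction. The first assertion now follows from (a) and (b).

\smallskip
(d) \emph{The boundary.} Let $x_\circ\in\Gamma$, and let $\tau$ and $n$ be the unit tangent and outer normal of $\partial\Omega$ there. Take for $e$ the outer normal of $\partial D$ at $f(x_\circ)$. Since $H=f$ on $\Gamma$, at $x_\circ$ we have
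\begin{equation}\label{tangent}
M_s\tau=DH\,\tau=Df\,\tau,\quad\text{a nonzero vector orthogonal to }e .
\end{equation}
In particular $DH(x_\circ)\neq0$, and by symmetry we may assume $\nabla V(x_\circ)\ne0$. By (P4) and~\eqref{key}, near $x_\circ$ the function $W$ solves an equation $L_UW+\langle b,\nabla W\rangle=0$ with $b$ bounded. Also $W<W(x_\circ)$ in $\Omega$, because $H(\Omega)=D$. Hopf's boundary point lemma \cite[Lemma~3.4]{GT} gives $\langle e,DH\,n\rangle>0$. Next, $\langle e,Df\,n\rangle\ge0$ because $f(\Omega)=D$, and equality is excluded by~\eqref{tangent} and the invertibility of $Df(x_\circ)$. Thus $\langle e,M_sn\rangle>0$. In view of~\eqref{tangent}, $M_s\tau$ and $M_sn$ are linearly independent.
\end{proof}

\subsection{A replacement that creates no singularities}

\begin{proposition}\label{onedisk}
There exists $g\in\HH$, equal to $f$ outside $\Omega$, such that
\[
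g(\Omega)=D,\qquad S(g)\subset S(f)\setminus\Omega,\qquad \EE_\Omega[g]\le\EE_\Omega[f].
\]
\end{proposition}

\begin{proof}
If $H=f$ in $\Omega$, then $g=f$ works by Proposition~\ref{rkc}. Otherwise the uniqueness in (P1) yields
\[
\delta:=\norm{\nabla f}_{\LL^p(\Omega)}-\norm{\nabla H}_{\LL^p(\Omega)}>0 .
\]
We shall set $g=H+t\,(f-H)$ in $\Omega$, where $t$ equals $1$ near $\Gamma$ and drops to $0$ across a thin layer.

For $x\in\overline\Omega\setminus S(f)$ let $\eta(x)$ be the distance, in the operator norm, from the segment $\{M_s(x)\colon 0\le s\le 1\}$ to the set of singular matrices. This function is continuous, and it is positive on $\Gamma$ by Proposition~\ref{rkc}. Choose an open set $N$ with $\Gamma\subset N\subset\X\setminus S(f)$ and $\eta>0$ on $N\cap\overline\Omega$. Let $\theta_1,\theta_2,\ldots\in\CC^\infty_\circ(N)$ be a locally finite partition of unity on $N$. On the compact set $F_j=\overline\Omega\cap\supp\theta_j$ the function $\eta$ has a positive lower bound. Moreover,
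\begin{equation}\label{linear}
\abs{f-H}\le C_j\,\rho\qquad\text{on }F_j,
\end{equation}
since $f-H$ is $\CC^1$ up to $\Gamma$ and vanishes there, while $\nabla\rho\ne0$ on $\Gamma$.

Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[2,\infty)$ and $\abs{\chi'}\le1$. For $\epsilon_j>0$ define in $\Omega$
\[
t_j=\theta_j\cdot\chi\Big(\epsilon_j\log\frac{\epsilon_j}{\rho}\Big),\qquad \psi_j=t_j\,(f-H).
\]
The cutoff $\chi(\epsilon_j\log(\epsilon_j/\rho))$ equals $1$ for small $\rho$ and vanishes for $\rho\ge\epsilon_j$. Its gradient is at most $\epsilon_j\abs{\nabla\rho}/\rho$. So~\eqref{linear} gives
\[
\abs{f-H}\,\abs{\nabla t_j}\le C_j'\,\epsilon_j ,
\]
with $C_j'$ independent of $\epsilon_j$. The mapping $\psi_j$ is smooth in $\Omega$ and tends to $0$ at $\partial\Omega$. As $\epsilon_j\to0$, both $\psi_j$ and its gradient remain uniformly bounded, and they vanish off the set $\{0<\rho<\epsilon_j\}$, whose area tends to $0$. Hence $\psi_j\in\W^{1,p}_\circ(\Omega,\R^2)$, and we can fix $\epsilon_j\le2^{-j}$ so small that
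\begin{equation}\label{choice}
\abs{f-H}\,\abs{\nabla t_j}\le2^{-j-1}\eta\ \text{ on }F_j\cap\Omega,\qquad
\norm{\psi_j}_{\LL^p(\Omega)}+\norm{\nabla\psi_j}_{\LL^p(\Omega)}\le2^{-j}\delta .
\end{equation}

Put $t=\sum_j t_j$, so that $0\le t\le1$, and define
\[
g=H+t\,(f-H)\ \text{ in }\Omega,\qquad g=f\ \text{ in }\X\setminus\Omega .
\]
Since $\epsilon_j\to0$, the sum is locally finite in $\Omega$, and $g$ is smooth there. Since $\abs{g-f}\le\abs{H-f}$ in $\Omega$, the mapping $g$ is continuous in $\X$. Near a point of $\Gamma$ only finitely many $\theta_j$ are nonzero and their cutoffs all equal $1$. Thus $g=f$ in a neighborhood of $\Gamma$.

At a point of $\Omega$ that lies in no $F_j$ we have $Dg=DH$. At any other point of $\Omega$,
\[
Dg=M_{t}+\sum_j(f-H)\otimes\nabla t_j ,
\]
and by~\eqref{choice} the sum has norm at most $\eta/2$. In both cases $Dg$ is invertible. Now $g(\Omega)\subset D$ by convexity, and $g(\partial\Omega)=\partial D$. So $g\colon\Omega\to D$ is a proper local diffeomorphism, hence a covering map, hence a diffeomorphism onto $D$. It follows that $g$ is a homeomorphism of $\X$ onto $\Y$. It is nonsingular in $\Omega$, and it agrees with $f$ near every point outside $\Omega\cup S(f)$. This proves $S(g)\subset S(f)\setminus\Omega$.

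Finally, by~\eqref{choice} we have $g-f=(H-f)+\sum_j\psi_j\in\W^{1,p}_\circ(\Omega,\R^2)$, so $g\in\HH$, and
\[
\norm{\nabla g}_{\LL^p(\Omega)}\le\norm{\nabla H}_{\LL^p(\Omega)}+\delta=\norm{\nabla f}_{\LL^p(\Omega)} .\qedhere
\]
\end{proof}

\section{The proof}

We first clear a compact set of singular points, and then exhaust $\X$. Errors will be measured by
\[
\norm{w}_*=\sup_\X\abs{w}+\norm{w}_{\LL^p(\X)}+\norm{\nabla w}_{\LL^p(\X)} .
\]

\subsection*{Step 1. Compact sets}

\begin{lemma}\label{compact}
Let $f\in\HH$ and $\epsilon>0$, and let $K\subset B\Subset\X$ with $K$ compact and $B$ open. There exists $g\in\HH$, equal to $f$ off a compact subset of $B$, such that
\[
S(g)\subset S(f)\setminus K,\qquad \EE_B[g]\le\EE_B[f],\qquad\norm{g-f}_*<\epsilon .
\]
\end{lemma}

\begin{proof}
The open disks of radius $r$ centered at the points $(jr,kr)$, $j,k\in\mathbb Z$, cover the plane. Sort them into four classes by the parities of $j$ and $k$. Disks of one class are disjoint. For small $r$, the disks that meet $f(K)$ have closures in $f(B)$. List these disks, class after class, as $D_1,\dots,D_n$. Starting with $f_0=f$, let $f_k$ be the result of Proposition~\ref{onedisk} applied to $f_{k-1}$ and $D_k$. Set $g_r=f_n$.

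For each $x$ and $k$, either $f_k(x)=f_{k-1}(x)$ or both values lie in $D_k$. So all changes take place in the compact set $f^{-1}(\overline{D_1}\cup\dots\cup\overline{D_n})\subset B$, and $\EE_B[g_r]\le\EE_B[f]$. During the treatment of one class, a value can move only within a single disk. Hence $\abs{g_r-f}\le8r$.

The singular sets decrease at every step. If $x\in S(g_r)$, then $x\in S(f_k)$ and so $f_{k-1}(x)\notin D_k$, for all $k$. The value at $x$ therefore never moves, and $f(x)$ lies in none of the disks. Thus $x\notin K$.

Let $r\to0$. The mappings $g_r$ tend to $f$ uniformly and have bounded energy on $B$, so $\nabla g_r\rightharpoonup\nabla f$ weakly in $\LL^p(B)$. The norm in~\eqref{energy} is uniformly convex, and $\norm{\nabla g_r}_{\LL^p(B)}\le\norm{\nabla f}_{\LL^p(B)}$. The convergence is therefore strong, and $g=g_r$ serves for small $r$.
\end{proof}

\subsection*{Step 2. Exhaustion}
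Let $h\in\HH$ and $\epsilon>0$. Under the hypothesis of (v), fix an open set $O$ with $S(h)\subset O\Subset\X$, independent of $\epsilon$. Otherwise put $O=\X$. Let $\varphi(x)=\abs{x}+1/\dist(x,\R^2\setminus\X)$, the last term being omitted if $\X=\R^2$. For $k=0,1,2,\dots$ define
\[
K_k=S(h)\cap\{k\le\varphi\le k+1\},\qquad B_k=O\cap\{k-\tfrac12<\varphi<k+\tfrac32\}.
\]
The compact sets $K_k$ cover $S(h)$, and $K_k\subset B_k\Subset\X$. The open sets $B_k$ form a locally finite family in $\X$, and those whose indices have the same parity are disjoint.

For each even $k$, apply Lemma~\ref{compact} to $h$, $K_k$, $B_k$ with error $2^{-k-1}\epsilon$. The resulting $g_k$ maps $B_k$ onto $h(B_k)$. Let $h'$ equal $g_k$ on $B_k$ for even $k$, and $h$ elsewhere. Then $h'$ is a bijection of $\X$ onto $\Y$ that agrees, near every point, with $h$ or with one of the $g_k$. Hence $h'\in\HH$, and
\[
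S(h')\subset S(h)\setminus\bigcup_{k\text{ even}}K_k,\qquad \EE_\X[h']\le\EE_\X[h].
\]
Repeat this with $h'$ in place of $h$ and with the odd indices. We arrive at $h''\in\HH$ whose singular set is empty, that is, at a diffeomorphism of $\X$ onto $\Y$. It satisfies $\EE_\X[h'']\le\EE_\X[h]$ and agrees with $h$ outside $O$. The difference $h''-h$ is the sum of a series of compactly supported $\W^{1,p}$-mappings whose norms $\norm{\cdot}_*$ add up to less than $\epsilon$. Consequently,
\[
h''-h\in\W^{1,p}_\circ(\X,\R^2)\qquad\text{and}\qquad\norm{h''-h}_*<\epsilon .
\]
Taking $h_\ell=h''$ with $\epsilon=1/\ell$ gives (i)--(v). Theorem~\ref{main} is proved. \qed

\section{An open question}

For $p=1$, conclusions (i) and (iv) cannot hold together in general. On the unit square take $h(x,y)=(\phi(x),y)$, with $\phi$ strictly increasing, piecewise linear and not smooth. If $u+iv\in h+\W^{1,1}_\circ$, then $\int\abs{\nabla v}\ge\int v_y=1$ and $\int\abs{\nabla u}\ge\int u_x=\int\phi'$. Equality in the second estimate forces $u_y=0$, and so $u=\phi(x)$. Proposition~\ref{onedisk} would therefore have to be weakened at this exponent.

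\begin{openquestion}
Does the $\W^{1,1}$ theorem of Hencl and Pratelli admit a comparably short proof, by a one-disk replacement that raises the energy arbitrarily little?
\end{openquestion}

\end{document}
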